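# Energy and fractal dimension of domain walls in the disordered SOS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the energy and the length of domain walls and droplets is determined rigorously for the solid-on-solid model on a random substrate at zero temperature. In a sample of size $L$, every wall or droplet boundary of lateral size $R$ and excess energy $E$ has length between $R^{5/4}(1+E)^{-1/4}$ and $R^{5/4}(1+E)^{3/8}$, up to factors $L^{o(1)}$. Hence the fractal dimension $5/4$ is shared by all large excitations of low energy, including optimal droplets confined to an annulus. Both bounds are sharp: a wall of dimension $D$ costs $L^{5-4D+o(1)}$ if $D<5/4$, and $L^{(8D-10)/3+o(1)}$ if $D>5/4$. Finally, a small line tension $\eta$ of either sign changes the dimension of the wall beyond the length $|\eta|^{-4/5}$.

## 1. Introduction

The low-temperature behaviour of a disordered system depends on the states that lie slightly above its ground state. In two dimensions these states differ from the ground state along lines. Droplet theory describes the lines by a stiffness exponent $\theta$ and a fractal dimension $d_s$, and assumes that the dimension of the optimal domain wall applies to all relevant excitations [1].

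For the solid-on-solid (SOS) model on a disordered substrate and related elastic media, simulations give $\theta=0$ and $d_s$ close to $5/4$ [2, 3]. Schwarz, Karrenbauer, Schehr and Rieger [4] measured $d_s=1.25\pm0.01$ for optimal walls in several geometries, together with a left passage probability that fits Schramm's formula for $\kappa=4$. They found the same dimension for optimal droplets in an annulus. These results are numerical and concern exact minimizers. To our knowledge, no relation between energy and length has been established for walls that are not optimal.

This paper answers three questions: 1) do all excitations of low energy have dimension $5/4$, 2) what does a wall of any other dimension cost, and 3) how does a wall respond when length itself is given a small price? We first define the model, state the results and describe the method. Section 2 treats optimal walls, Section 3 arbitrary excitations, and Section 4 the sharpness of the bounds and the line tension.

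### 1.1 Model

The Hamiltonian is
$$H=\sum_{(ij)}(h_i-h_j)^2,\qquad h_i=n_i+d_i,$$
on the sites $\{0,\dots,L\}^2$. The $n_i$ are integers, equal to $0$ on the boundary, and the $d_i$ are independent and uniform on $[0,1]$. From now on $h$ is the ground state.

The plaquettes form an $L\times L$ dual grid $\Gamma$. A directed edge $e$ of $\Gamma$, with site $i$ on its left and site $j$ on its right, has the cost
$$c(e)=1+2(h_i-h_j).$$
This is the change in the bond energy when $h_i$ is raised by one. For the reversed edge $\bar e$ we have $c(e)+c(\bar e)=2$.

Distances are taken in the maximum norm, and $B(z,s)$ is the box of radius $s$ around $z$. The letter $C$ denotes constants that may change from line to line. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-A})$ for every $A$.

We write $F\preceq G$ if, for every $\varepsilon>0$, w.o.p. $F\le L^\varepsilon G$ holds simultaneously for all the paths or boxes in question. We write $F\approx G$ if $F\preceq G\preceq F$. Union bounds over polynomially many events preserve these relations.

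### 1.2 Domain walls

Fix plaquettes $a$ and $b$ in the leftmost and rightmost columns of $\Gamma$. A *wall* is a self-avoiding path $\pi$ from $a$ to $b$. Raising all heights on its left by one gives a configuration with a step in the boundary condition. Its energy is the total cost $c(\pi)$ plus a term independent of $\pi$. The cheapest wall gives the ground state for this boundary condition [2, 5], and is the wall studied in [4].

Let $W(u,v)$ be the least cost of a path from $u$ to $v$. The *excess energy* of any self-avoiding path from $u$ to $v$ is
$$\Delta E(\pi)=c(\pi)-W(u,v).$$
A *droplet* is a simple directed cycle $\pi$. Raising or lowering its interior by one, according to the orientation, costs $\Delta E(\pi)=c(\pi)$. We call paths and cycles *lines*, and write $|\pi|$ for the length and $R(\pi)$ for the diameter.

**Theorem 1.** *Simultaneously for all lines $\pi$ in $\Gamma$,*
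$$R(\pi)^{5/4}\,\bigl(1+\Delta E(\pi)\bigr)^{-1/4}\ \preceq\ |\pi|\ \preceq\ R(\pi)^{5/4}\,\bigl(1+\Delta E(\pi)\bigr)^{3/8}.$$

For $1<D<5/4$, let $E_L(D)$ be the least excess energy of a wall of length at most $L^D$. For $5/4<D<2$, let it be the least excess energy of a wall of length at least $L^D$.

**Theorem 2.** *We have $E_L(D)\approx L^{\psi(D)}$, where*
$$\psi(D)=\begin{cases}5-4D,& 1<D<5/4,\\[2pt] \frac83\left(D-\frac54\right),& 5/4<D<2.\end{cases}$$

**Corollary 3.** *For every annulus $B(z,2\ell)\setminus B(z,\ell)$ that fits inside the sample, the cheapest droplet that runs in the annulus around its hole has $\Delta E\preceq1$ and $|\pi|\approx\ell^{5/4}$.*

**Corollary 4.** *Let $|\eta|=L^{-\beta}$ with $0<\beta<5/4$, and put $\xi=|\eta|^{-4/5}$. Let $\pi_\eta$ minimize $\Delta E(\pi)+\eta|\pi|$ among walls, with minimum value $E_\eta$. Then*
$$\begin{aligned}|\pi_\eta|&\approx (L/\xi)\,\xi^{5/4},& E_\eta&\approx L/\xi &&\text{if }\eta>0,\\ |\pi_\eta|&\approx (L/\xi)^2\,\xi^{5/4},& -E_\eta&\approx (L/\xi)^2 &&\text{if }\eta<0.\end{aligned}$$

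### 1.3 Method

We need the costs on general networks. Let $\Lambda$ be a finite connected graph, possibly with loops and multiple edges, with conductances $\sigma_e$. Consider cost functions with $c(e)+c(\bar e)=2/\sigma_e$, and identify two of them if they differ by the gradient of a function on the vertices. Let $P(\Lambda)$ be the convex polytope of classes that have no directed cycle of negative cost.

As coordinates we use the costs of the fundamental cycles of a spanning tree. Two such coordinate systems are related by a unimodular affine map, so they define the same volume. A uniform point of $P(\Lambda)$ is called the *cost model* on $\Lambda$.

For a root $a$, the *reduced cost* of an edge $e$ from $u$ to $v$ is
$$\hat c(e)=c(e)+W(a,u)-W(a,v)\ge0.$$
The tiling of $P(\Lambda)$ in the next lemma is known [6, Theorem 7.5]; see also [7]. We include the short proof.

**Lemma 5.**

1. *$\operatorname{vol}P(\Lambda)=\sum_T\prod_{e\notin T}(2/\sigma_e)$, where the sum is over spanning trees.*
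2. *In the cost model, the tree $T$ of cheapest paths from $a$ has law proportional to $\prod_{e\in T}\sigma_e$. Given $T$, the reduced cost vanishes on tree edges directed away from $a$. On the edges outside $T$, each given one direction, the reduced costs are independent and uniform on $[0,2/\sigma_e]$.*
3. *$\mathbb E[W(a,x)+W(x,a)]$ is twice the effective resistance between $a$ and $x$.*

*Proof.* Fix a spanning tree $T$. Each class has a unique representative that vanishes on the edges of $T$ directed away from $a$. Its values on the other edges are the coordinates associated with $T$. The class lies in $P(\Lambda)$ and has $T$ as a tree of cheapest paths exactly when all these values lie in $[0,2/\sigma_e]$. The resulting boxes cover $P(\Lambda)$ and meet only along their boundaries. This proves 1 and 2.

For 3, add an edge of unit conductance between $a$ and $x$. Given the other costs, its admissible costs form an interval of length $2+W(a,x)+W(x,a)$. The volume is therefore multiplied by $2+\mathbb E[W(a,x)+W(x,a)]$. By part 1 and Kirchhoff's formula, the same factor is $2$ plus twice the effective resistance. ∎

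**Lemma 6.** *The costs of the SOS ground state follow the cost model on $\Gamma$ with unit conductances.*

*Proof.* Condition on the boundary offsets. A height field is a ground state exactly when no directed cycle has negative cost; this is the optimality criterion for convex minimum-cost flows [5]. Such fields form a polytope whose integer translates tile the space of interior heights. Since $h$ is uniform modulo integers, it is uniform on this polytope.

The class of $c$ is determined by the costs $4+2\sum_{j\sim i}(h_i-h_j)$ of the elementary cycles around the interior sites $i$. These depend on the interior heights through an affine bijection, because the Dirichlet Laplacian is invertible. ∎

For a line that starts at the root, $\Delta E$ is the sum of its reduced costs. The triangle inequality for $W$ gives two further facts. The excess energy of a subpath is at most its reduced cost. The excess energies of edge-disjoint subpaths of a line $\pi$ add up to at most $\Delta E(\pi)$.

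We also use standard random walk estimates, including the Harnack and Beurling inequalities [8]. Let $G_X(x)$ be the effective resistance in $\Gamma$ between $x$ and a vertex set $X$, and let $\rho=\operatorname{dist}(x,X)$. Then
$$G_X(x)\ge\tfrac1{2\pi}\log(1+\rho)-C. \tag{1}$$
If $X$ is connected with diameter at least $\rho$, and $x$ is at distance at least $10\rho$ from the boundary, then also
$$G_X(x)\le\tfrac1{2\pi}\log(1+\rho)+C. \tag{2}$$
All effective resistances in $\Gamma$ are at most $C\log L$.

## 2. Loop-erased random walk (LERW)

By Lemmas 5 and 6, $T$ is a uniform spanning tree of $\Gamma$. The optimal wall is its path from $a$ to $b$, which by Wilson's algorithm is a LERW reflected at the boundary [9].

By Kirchhoff's theorem, the mean of this path is the unit electric current. The probability that a site lies on its left is therefore discrete harmonic, and harmonic measure is Schramm's formula for $\kappa=4$. This accounts for the two observations on optimal walls in [4]. These facts follow directly from known results and serve only as our starting point. Spanning trees have also been used to describe excitations in the assignment problem [10].

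We need estimates that hold for all paths of $T$ at once. Let $S_n$ be the number of steps taken by the infinite LERW on $\mathbb Z^2$ before it leaves the disc of radius $n$. It is known [11, 12] that $\mathbb ES_n=n^{5/4+o(1)}$. Barlow and Masson [12] proved that, for $\lambda\ge1$,
$$\mathbb P(S_n>\lambda\,\mathbb ES_n)\le Ce^{-\lambda/C},\qquad \mathbb P(S_n<\lambda^{-1}\mathbb ES_n)\le Ce^{-\sqrt\lambda/C}. \tag{3}$$

Call $B(z,s)$ *interior* if $z$ is at distance at least $100s$ from the boundary.

**Lemma 7.** *For every choice of the root:*

- *(a) Every path $\pi\subset T$ at distance at least $3R(\pi)$ from the boundary has $|\pi|\approx R(\pi)^{5/4}$.*
- *(b) W.o.p., for every $w\ge1$, no path in $T$ of diameter at least $w\log^2L$ stays within distance $w$ of the boundary.*
- *(c) For every interior box $B(z,s)$, the vertices of $B(z,2s)$ that have a descendant outside $B(z,3s)$ are covered by $\preceq1$ paths of $T$ contained in $B(z,3s)$.*

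*Proof.* (a) We may assume that the diameter is large. Let $\pi$ be a fixed self-avoiding path that starts at $u$ and stays in $B(u,R)$, where $B(u,2R)$ does not touch the boundary. Suppose that its endpoint is extremal in one of the four lattice directions. We claim that
$$\mathbb P(\pi\subset T)\le R^C\,\mathbb P(\text{the infinite LERW from }u\text{ begins with }\pi). \tag{4}$$

Consider the random walk loops that meet $\pi$ and avoid $u$. Let $m$ be the loop measure of those that stay in $B(u,2R)$, and $m'$ that of the remaining ones in $\Gamma$. The loop formula for LERW [8, Chapter 9] gives
$$\mathbb P(\pi\subset T)=4^{-|\pi|}e^{m+m'}.$$

To bound $m'$, let $K(x,y)$, for $x,y\in B(u,R)\setminus\{u\}$, be the probability that a walk from $x$ leaves $B(u,2R)$ and then first re-enters $B(u,R)$ at $y$, without visiting $u$. Then $m'\le\sum_{k\ge1}\operatorname{Tr}(K^k)/k$. By Harnack's inequality, $K(x,y)\le C\nu(y)$ for a probability measure $\nu$. The row sums of $K$ are at most $q=1-1/(CR)$, because the walk may hit $u$. Hence $\operatorname{Tr}K^k\le Cq^{k-1}$, and $m'\le C\log R$.

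Now take a walk from $u$ on $\mathbb Z^2$, stopped at a large radius $n$. Its loop-erasure begins with $\pi$ with probability at least $4^{-|\pi|}e^mg_nq_n$. Here $g_n\ge(\log n)/C$ is the mean number of visits to $u$, and $q_n$ is the probability of escaping from the endpoint of $\pi$ without returning to $\pi$. Since the endpoint is extremal, $q_n\ge1/(CR\log n)$. Letting $n\to\infty$ proves (4).

For paths of a given length, the events on the right of (4) are disjoint. So (3) and (4) give the bounds in (a) for all paths with an extremal endpoint. For the upper bound in general, split a path at a rightmost vertex and read each part towards that vertex. For the lower bound, stop the path when it first reaches distance $R(\pi)/2$ from its start.

(b) Such a path crosses at least $(\log^2L)/C$ consecutive disjoint rectangles along one side of $\Gamma$, each of length $10w$ and filling the boundary layer.

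The bonds not crossed by $T$ form a uniform spanning tree of the site lattice with wired boundary. Start Wilson's algorithm for that tree from a site at height $2w+2$ above the middle of a rectangle. With probability at least $1/C$, its branch reaches the boundary without leaving the columns of the rectangle, which blocks the crossing.

The crossing events are increasing and depend on disjoint sets of edges. By negative association of the uniform spanning tree [13], they all occur with probability at most $(1-1/C)^{(\log^2L)/C}$. A union bound over $w$ and the position finishes the proof.

(c) Assume $s\ge\log^2L$, since otherwise single vertices give a cover. Run Wilson's algorithm first from a grid of spacing $\lceil s/\log^2L\rceil$ in $B(z,3s)$. This uses at most $C\log^4L$ walks and produces a subtree $T'$.

A further walk that travels from outside $B(z,3s)$ to $B(z,2s)$ has, by the Beurling estimate, at least $(\log^2L)/C$ successive chances to hit $T'$, each of conditional probability at least $1/C$. So w.o.p. all the vertices in question belong to $T'$.

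Next count the entries of one walk into $B(z,2s)$ from outside $B(z,3s)$. With probability at least $1/C$, such an entry is followed either by $s^2$ steps in $B(z,3s)$ or by absorption. The mean time spent in that box before reaching the root is at most $Cs^2\log L$. The mean number of entries is thus at most $C\log L$ from any starting point. By the Markov property it is at most $\log^3L$ w.o.p.

Loop-erasure does not add entries. Hence $T'\cap B(z,2s)$ is covered by at most $C\log^7L$ paths inside $B(z,3s)$. ∎

## 3. Excitations

A line of small positive excess energy may leave $T$ many times, so Lemma 7 does not apply to it. We compare such lines with $T$ over a range of scales
$$M=L^\delta,\qquad\text{at energies up to}\quad t_0=M^{-3},$$
and then iterate. The constant $\delta>0$ is small and is sent to zero at the end.

### 3.1 Growth in energy

Take the cost model on a graph $\Lambda$ with unit conductances and root $a$. Put
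$$Y(x)=W(a,x)+W(x,a),\qquad X_t=\{x:Y(x)\le t\},\qquad 0\le t<1.$$
Then $Y(x)$ is the least reduced cost of a path from $x$ to $a$, and $X_t$ contains the ancestors of its vertices. Almost surely, $X_t$ grows by one path of $T$ at a time: some vertex acquires a cheap enough edge into the set, and is added together with its ancestors. This resembles the continuum growth by SLE excursions of Pete and Wu [14], whose results we do not need.

Let $\mathcal F_t$ be generated by $X_t$ and by the tree edges and reduced costs inside it. An edge $e$ from outside $X_t$ to a vertex $y\in X_t$ has *age* $\alpha_e=t-Y(y)$. Give it the conductance $\sigma_e=2/(2-\alpha_e)$, and keep conductance one elsewhere. Let $G_t(x)$ be the resulting resistance between $x$ and $X_t$. It is right-continuous and non-increasing in $t$.

Write $\mathcal T(\Lambda)$ for the number of spanning trees. For a simple directed cycle $\gamma$ through $a$, put $\mu(\gamma)=\mathcal T(\Lambda/\gamma)/\mathcal T(\Lambda)$, and let $G_\gamma(x)$ be the resistance between $x$ and $\gamma$.

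**Lemma 8.** *The process $2G_t(x)+\min(t,Y(x))$ is a martingale. Moreover,*
$$\sum_{\gamma\ni a}\mu(\gamma)\,[G_0(x)-G_\gamma(x)]\le1. \tag{5}$$

*Proof.* Given the data inside a candidate set $X$, the event $X_t=X$ imposes one further condition: every edge $e$ directed into $X$ has $\hat c(e)>\alpha_e$. A tree edge directed into $X$ points towards the root and has $\hat c(e)=2$, so it satisfies this condition. An edge outside the tree satisfies it with probability $1/\sigma_e$, and then $\hat c(e)-\alpha_e$ is uniform on $[0,2/\sigma_e]$.

Given $\mathcal F_t$, the tree $T/X_t$ therefore has weight $\prod_{e\in T}\sigma_e$. By Lemma 5(2), subtracting the ages from the incoming reduced costs yields the cost model on $\Lambda/X_t$ with conductances $\sigma$. In that model, the round trip between the root and $x\notin X_t$ costs $Y(x)-t$. Lemma 5(3) gives
$$\mathbb E[Y(x)\mid\mathcal F_t]=\min(t,Y(x))+2G_t(x),$$
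which proves the first claim.

For (5), consider the event that $\gamma$ without its last edge lies in $T$, and that the last edge has reduced cost at most $t$. It has probability $\mu(\gamma)t/2$ and implies $G_t(x)\le G_\gamma(x)$. Two distinct such events occur together with probability $O(t^2)$. Thus
$$\frac t2\ \ge\ \mathbb E[G_0(x)-G_t(x)]\ \ge\ \frac t2\sum_\gamma\mu(\gamma)[G_0(x)-G_\gamma(x)]-O(t^2).$$
Let $t\to0$ with $\Lambda$ fixed. ∎

### 3.2 Cheap lines are not long

Let $\mathcal C(z,s)$ be the set of vertices of $B(z,s)$ from which some path of reduced cost at most $t_0$ leaves $B(z,3s)$.

**Proposition 9.** *For all roots and all interior boxes with $s\ge1$, we have $|\mathcal C(z,s)|\preceq M^{3/4}s^{5/4}$.*

*Proof.* Let $s\ge M$ and $r=s/M$. We first show that $\mathcal C(z,s)$ is covered by $\preceq M^{5/4}$ boxes of radius $r$.

Let $X_0$ consist of the vertices outside $B(z,3s)$ and their ancestors. Conditioning on the subtree of $T$ on $X_0$ only prescribes that certain edges belong to $T$. By Lemma 5(2), what remains is the cost model on $\Gamma/X_0$. Run the growth process of Section 3.1 there. Then $\mathcal C(z,s)\subset X_{t_0}$.

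Let $\mathcal N$ be the grid of spacing $\lfloor r\rfloor$ in $B(z,2s)$, which has at most $CM^2$ points, and put $Q_t=\sum_{x\in\mathcal N}G_t(x)$. Set $\tau_0=0$, and let $\tau_{j+1}$ be the first time at which $Q_t\le Q_{\tau_j}-1$. Optional stopping in Lemma 8 and Markov's inequality give
$$\mathbb P(\tau_{j+1}\le t_0\mid\mathcal F_{\tau_j})\le CM^2t_0\le\tfrac12.$$
So w.o.p. $\tau_J>t_0$ for $J=\lceil\log^2L\rceil$.

The bounds (1) and (2) hold for $G_t$ as well, because only edges incident to $X_t$ have had their conductance increased. For $\tau_j\le t<\tau_{j+1}$, no $G_t(x)$ with $x\in\mathcal N$ has dropped by more than one since time $\tau_j$. Hence
$$1+\operatorname{dist}(x,X_{\tau_j})\le C\,[1+\operatorname{dist}(x,X_t)],\qquad x\in\mathcal N.$$
In particular, every vertex of $X_t\cap B(z,3s/2)$ lies within distance $Cr$ of $X_{\tau_j}$. At time $\tau_{j+1}$ itself, at most one path of $T$ is added, and it lies in $B(z,3s)$.

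Since $CJr<s/2$, we can iterate backwards in $j$. Every vertex of $\mathcal C(z,s)$ lies within distance $CJr$ of one of these at most $J$ paths, or of $X_0\cap B(z,2s)$. By Lemma 7(c), the latter set is covered by $\preceq1$ paths of $T$ in $B(z,3s)$.

Cut any of these paths into successive pieces of diameter $\lceil r\rceil$, with one shorter remainder. By Lemma 7(a), the path has length $\preceq s^{5/4}$ and each full piece has length $\succeq r^{5/4}$. There are thus $\preceq M^{5/4}$ pieces, which proves the covering claim.

The covering boxes $B(z',r)$ may be centred in $B(z,s)$. They are then interior, and $\mathcal C(z,s)\cap B(z',r)\subset\mathcal C(z',r)$. Apply the covering claim $m$ times, where $1\le s/M^m<M$, so that $m\le1/\delta$. This gives
$$|\mathcal C(z,s)|\preceq M^{5m/4}(s/M^m)^2\le M^{3/4}s^{5/4}.\qquad∎$$

### 3.3 Cheap lines are not short

To find the shortest among the cheap paths, we add a penalty to the energy, in the spirit of the perturbation method of Palassini and Young [15]. The next lemma shows that a suitable penalty increases no probability by more than a bounded factor.

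Let $\mathcal N$ be a set of vertices and $\varphi$ a non-increasing 1-Lipschitz function. Define
$$\Phi(X)=\sum_{x\in\mathcal N}\varphi\bigl(G_X(x)\bigr),$$
which is increasing in the vertex set $X$.

**Lemma 10.** *For every self-avoiding path $\pi$ from $u$ to $v$ and every $t>0$,*
$$\mathbb P\bigl(\pi\text{ minimizes }c+t\Phi\text{ among self-avoiding paths from }u\text{ to }v\bigr)\le e^{t|\mathcal N|/2}\;\mathbb P(\pi\subset T).$$

*Proof.* Choose the representative of $c$ that vanishes along $\pi$. This identifies the cost classes of $\Gamma$ with those of $\Lambda=\Gamma/\pi$ and preserves volume. Take the contracted path as the root of $\Lambda$. A simple cycle $\gamma$ through the root is an excursion from a vertex $\pi_i$ to a vertex $\pi_j$. Put
$$f(\gamma)=t\,[\Phi(\pi\cup\gamma)-\Phi(\pi)]\ge0.$$

Suppose that $\pi$ is a minimizer. If $i<j$, replacing the segment of $\pi$ from $\pi_i$ to $\pi_j$ by $\gamma$ gives a competitor contained in $\pi\cup\gamma$. Hence $c(\gamma)\ge-f(\gamma)$. If $i\ge j$, then $\gamma$ closes a directed cycle with a segment of $\pi$, and $c(\gamma)\ge0$. Cycles that avoid the root also have nonnegative cost.

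Let $V(\lambda)$ be the volume of the polytope defined by $c(\gamma)\ge-\lambda f(\gamma)$ for simple cycles through the root and $c(\gamma)\ge0$ for the others. The probability in question is at most $V(1)/\operatorname{vol}P(\Gamma)$. By Lemma 5(1),
$$\frac{V(0)}{\operatorname{vol}P(\Gamma)}=\frac{\mathcal T(\Gamma/\pi)}{\mathcal T(\Gamma)}=\mathbb P(\pi\subset T).$$

The constraints are jointly linear in $(c,\lambda)$, so $\log V$ is concave by the Brunn–Minkowski inequality. The right derivative $V'(0)$ is the sum of the facet volumes weighted by the displacements $f(\gamma)$ [16].

On the facet $c(\gamma)=0$ of $P(\Lambda)$, we can make all costs along $\gamma$ vanish. The facet is then $P(\Lambda/\gamma)$. Measured with $c(\gamma)$ as the transverse coordinate, its volume is $\mu(\gamma)V(0)/2$, by Lemma 5(1). The Lipschitz property of $\varphi$ and (5) now give
$$\log\frac{V(1)}{V(0)}\le\frac{V'(0)}{V(0)}=\frac12\sum_\gamma\mu(\gamma)f(\gamma)\le\frac{t|\mathcal N|}2.\qquad∎$$

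**Proposition 11.** *Every self-avoiding path with $\Delta E(\pi)\le t_0$ has $|\pi|\succeq(R(\pi)/M)^{5/4}$.*

*Proof.* Fix $u$ and $v$ at distance at least $s\ge M$, and put $r=s/M$. Let $\mathcal N$ consist of the points of the grid of spacing $\lfloor r\rfloor$ in $B(u,2s)$ that are at distance at least $100r$ from the boundary. Then $|\mathcal N|\le CM^2$.

By (1) and (2), we can choose $\varphi$ with values in $[0,1]$ and a constant $K$ such that, for paths $\pi$ from $u$ to $v$ and $x\in\mathcal N$,
$$\varphi(G_\pi(x))=\begin{cases}1&\text{if }\operatorname{dist}(x,\pi)\le r,\\0&\text{if }\operatorname{dist}(x,\pi)\ge Kr.\end{cases}$$

*The tree path.* Root $T$ at $u$, and follow its path towards $v$ until it reaches distance $s$ from $u$. Apply Lemma 7(b) with $w=s/\log^2L$. The path contains a subpath $\pi'$ of diameter $\lfloor w/10\rfloor$ at distance at least $w/2$ from the boundary. By Lemma 7(a), $|\pi'|\succeq s^{5/4}$.

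Any box $B(x,r)$ that meets $\pi'$ is interior and contains $\preceq r^{5/4}$ vertices of $\pi'$. Indeed, each such vertex either has a descendant outside $B(x,3r)$ or lies on a final segment of $\pi'$ inside $B(x,3r)$, so Lemma 7(c) and (a) apply. Therefore the path of $T$ from $u$ to $v$ has $\Phi\succeq M^{5/4}$.

*All cheap paths.* Let $\pi^*$ minimize $c+t_0\Phi$. Since $t_0|\mathcal N|\le1$, Lemma 10 transfers the preceding bound to $\pi^*$, so $\Phi(\pi^*)\succeq M^{5/4}$.

If $\pi$ runs from $u$ to $v$ and $\Delta E(\pi)\le t_0$, then $c(\pi)\le c(\pi^*)+t_0$. Minimality of $\pi^*$ gives $\Phi(\pi)\ge\Phi(\pi^*)-1$. So $\pi$ comes within distance $Kr$ of $\succeq M^{5/4}$ grid points. It therefore contains $\succeq M^{5/4}$ edge-disjoint subpaths of diameter at least $r$.

By a union bound, this holds for all $u$, $v$ and $s$ at once. Any path of diameter at least $s$ contains a subpath whose endpoints are at distance at least $s$, and subpaths again have excess energy at most $t_0$. We can therefore repeat the step $m=\lfloor\log R(\pi)/\log M\rfloor\le1/\delta$ times. This gives $|\pi|\succeq M^{5m/4}\ge(R(\pi)/M)^{5/4}$. ∎

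### 3.4 Proof of Theorem 1

Let $\pi$ be a line with diameter $R$ and excess energy $E$. Root $T$ at its starting point, so that its reduced costs add up to $E$. Put
$$k=\lceil1+E/t_0\rceil\le2M^3(1+E).$$

*Lower bound.* Let $\rho=R/(10k)$. If $\rho<1$, then already $|\pi|\ge R\ge R^{5/4}(10k)^{-1/4}$. Otherwise $\pi$ contains at least $4k$ edge-disjoint subpaths of diameter at least $\rho$. At most $k$ of them have reduced cost above $t_0$. Proposition 11 applies to the rest, so in both cases
$$|\pi|\succeq k\,(\rho/M)^{5/4}\succeq M^{-2}R^{5/4}(1+E)^{-1/4}.$$

*Upper bound.* Follow $\pi$, and delete an edge whenever including it would raise the reduced cost of the current piece above $t_0$. This splits the vertices of $\pi$ into at most $k$ pieces, each of reduced cost at most $t_0$.

For a vertex $y$, let $\sigma(y)$ be the smaller of its distances to the end of its piece and to the boundary. Suppose that $200s\le\sigma(y)<400s$, with $s\ge1$ a power of two. Let $z$ be a point of the grid of spacing $s$ with $y\in B(z,s)$. This box is interior, and the piece of $y$ ends outside $B(z,3s)$. Hence $y\in\mathcal C(z,s)$.

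The boxes needed at scale $s$ meet $\pi$ and lie within distance $Cs$ of the end of a piece or of the boundary. Their number is at most
$$C\bigl[\min(k,R^2/s^2)+R/s\bigr].$$
The same expression with $s=1$ bounds the number of vertices with $\sigma(y)<200$. Summing over powers of two $s\le R$ and using Proposition 9,
$$|\pi|\preceq M^{3/4}\sum_s\bigl[\min(k,R^2/s^2)+R/s\bigr]s^{5/4}\preceq M^{3/4}k^{3/8}R^{5/4}\preceq M^2R^{5/4}(1+E)^{3/8}.$$
In the middle step we used $\min(k,R^2/s^2)\le k^{3/8}(R^2/s^2)^{5/8}$.

Since $M=L^\delta$ with $\delta$ arbitrary, the theorem follows. ∎

## 4. Line tension

We now show that a wall can be steered along any prescribed route, at an energy $\preceq1$ per prescribed point.

**Lemma 12.** *Simultaneously for all $s\ge1$ and all sequences $x_0,\dots,x_k$ with $|x_{i+1}-x_i|\le s$, there are self-avoiding paths $\pi_i\subset B(x_i,2s)$ from $x_i$ to $x_{i+1}$ such that*
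$$\Delta E(\pi_i)\preceq1,\qquad \sum_i c(\pi_i)-W(x_0,x_k)\preceq k.$$

*Proof.* For $|x-y|\le s$, let $W_s(x,y)$ be the least cost of a path from $x$ to $y$ inside $B(x,2s)$, and put
$$Z=W_s(x,y)+W(y,x).$$
As a minimum of costs of closed walks, $Z$ is nonnegative and concave on $P(\Gamma)$. By Brunn–Minkowski, $\mathbb P(Z\ge t)$ is log-concave in $t$. It equals one at $t=0$, so
$$\mathbb P(Z\ge jt)\le\mathbb P(Z\ge t)^j,\qquad j\ge1.$$

A random walk from $x$ hits $y$ before leaving $B(x,2s)$ with probability at least $1/(C\log L)$. This also holds near the boundary, by reflection. By Wilson's algorithm, the cheapest path from $x$ to $y$ stays in the box with at least this probability.

In that case $Z=W(x,y)+W(y,x)$, a quantity whose mean is at most $C\log L$ by Lemma 5(3). Markov's inequality gives $\mathbb P(Z<\log^3L)\ge1/(C\log L)$. Taking $t=j=\log^3L$ shows that $Z\le\log^6L$ w.o.p., for all $x,y,s$ at once.

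Let $\pi_i$ attain $W_s(x_i,x_{i+1})$, and let $Z_i$ be the corresponding value of $Z$. Since $W(x,y)+W(y,x)\ge0$, we have $\Delta E(\pi_i)\le Z_i$. The triangle inequality gives
$$\sum_ic(\pi_i)=\sum_iZ_i-\sum_iW(x_{i+1},x_i)\le\sum_iZ_i+W(x_0,x_k).\qquad∎$$

Erasing loops from the concatenation of the $\pi_i$ does not increase its cost, because all cycles have nonnegative cost.

**Proof of Theorem 2.** Every wall has diameter $L-1$, so Theorem 1 gives $E_L(D)\succeq L^{\psi(D)}$. It remains to construct walls that attain this bound.

*Short walls.* Place at most $CL/s$ points at spacing at most $s$ along the segment from $a$ to $b$. By Theorem 1, each $\pi_i$ of Lemma 12 has length $\preceq s^{5/4}$. After loop-erasure we obtain a wall with
$$|\pi|\preceq Ls^{1/4},\qquad \Delta E(\pi)\preceq L/s.$$
For $D<5/4$, choose $s=L^{4(D-1)-\varepsilon}$. Then w.o.p. $|\pi|\le L^D$, and $\Delta E\preceq L^{\psi(D)+\varepsilon}$.

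*Long walls.* Take a polygonal route from $a$ to $b$ that sweeps the central square of side $L/2$ in vertical strokes, spaced $10s$ apart and joined at alternate ends. Place at most $C(L/s)^2$ points along it at spacing at most $s$. Lemma 12 and loop-erasure give a wall with $\Delta E\preceq(L/s)^2$ that stays within distance $2s$ of the route.

This wall must traverse every stroke except possibly the first and the last, apart from end portions of size $Cs$. It therefore contains at least $(L/s)^2/C$ edge-disjoint subpaths of diameter at least $s$. Their excess energies add up to at most $\Delta E$, so at least half of them have excess energy $\preceq1$. By Theorem 1, each of those has length $\succeq s^{5/4}$. Thus
$$|\pi|\succeq L^2s^{-3/4},\qquad \Delta E(\pi)\preceq(L/s)^2.$$
For $D>5/4$, choose $s=L^{4(2-D)/3-\varepsilon}$. Then w.o.p. $|\pi|\ge L^D$, and $\Delta E\preceq L^{\psi(D)+2\varepsilon}$.

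In both cases $\varepsilon$ is arbitrary. ∎

**Proof of Corollary 3.** A cycle and its reversal have nonnegative costs that sum to twice the length, so the claim is immediate for bounded $\ell$. Otherwise apply Lemma 12 with $s=\ell/100$ to a closed chain of boundedly many points around the middle of the annulus.

The resulting closed walk stays in the annulus, winds around the hole and has cost $\preceq1$. It decomposes into simple cycles of nonnegative cost, and one of them surrounds the hole. The optimal droplet therefore has $\Delta E\preceq1$. Its diameter lies between $\ell$ and $4\ell$, and Theorem 1 gives its length. ∎

**Proof of Corollary 4.** Let $\eta>0$ and $D_*=1+\beta/5$, so that $\psi(D_*)=D_*-\beta$. Theorem 2 gives $E_\eta\preceq L^{D_*-\beta}$. Both $\eta|\pi_\eta|$ and $\Delta E(\pi_\eta)$ are then $\preceq L^{D_*-\beta}$. The first bound gives $|\pi_\eta|\preceq L^{D_*}$. The second, together with Theorem 1, gives $|\pi_\eta|\succeq L^{D_*}$. Finally $E_\eta\ge\eta|\pi_\eta|\succeq L^{D_*-\beta}$.

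Let $\eta<0$ and $D_*=2-3\beta/5$, so that again $\psi(D_*)=D_*-\beta$. For $D$ slightly below $D_*$ we have $\psi(D)<D-\beta$. Theorem 2 then gives $-E_\eta\succeq L^{D_*-\beta}$, and hence $|\pi_\eta|\succeq L^{D_*}$.

Since $E_\eta\le0$, we have $\Delta E(\pi_\eta)\le|\eta||\pi_\eta|$. Theorem 1 yields
$$|\pi_\eta|\preceq L^{5/4}\bigl(|\eta||\pi_\eta|\bigr)^{3/8},$$
that is, $|\pi_\eta|\preceq L^{D_*}$. Finally $-E_\eta\le|\eta||\pi_\eta|\preceq L^{D_*-\beta}$.

Substituting $\xi=L^{4\beta/5}$ gives the stated forms. ∎

## 5. Discussion

The dimension $1.25$ measured in [4] is exactly $5/4$, both for walls and for optimal droplets. It does not depend on optimality: with overwhelming probability, every line of size $L$ and excess energy $L^{o(1)}$ has this dimension. In particular, any constraint that can be met at such an energy leaves the dimension unchanged, even if the constraint is chosen after seeing the disorder.

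The two branches of $\psi$ have a simple reading. Energy $E$ buys control of the wall at about $E$ places, and between them the wall keeps its natural dimension. Aligning the places gives the shortest wall, and spreading them over the sample gives the longest. Theorem 1 shows that no other use of the energy does better. A line tension selects one of these two arrangements according to its sign, with spacing $|\eta|^{-4/5}$.

The results hold up to factors $L^{o(1)}$, so they do not determine logarithmic corrections or the limiting distribution of droplet energies. The quadratic interaction, the uniform offsets and zero temperature are essential for Lemma 6. We do not know whether the same exponents hold for other interactions or substrates. The question raised in [4] about the contour loops of the ground state also remains open.
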